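\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nf}[1]{\|#1\|_{\mathrm F}}
\newcommand{\SSBM}{\mathrm{SSBM}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}

\title{Hardness of detection determines the exact recovery rate\\ below the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

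\begin{document}
\maketitle

\begin{abstract}
We study how well efficient algorithms can correlate with the communities of the symmetric stochastic block model with $n$ vertices, $k$ blocks and Kesten--Stigum ratio $\lambda<1$. Ding, Hua, Slot and Steurer showed that a strengthened low-degree conjecture rules out recovery rate $n^{-1/2+\Omega(1)}$ when $k$ and the average degree are $n^{o(1)}$. We show that, under the same conjecture, the best rate is
\[
(1\pm o(1))\sqrt{\frac{k-1}{(1-\lambda)\,n}}\,,
\]
and that counting short paths approaches it in polynomial time. This holds for sparse and dense graphs and for up to $n^{1/4-o(1)}$ blocks.

For fixed $k$ we need only the assumption that strong detection is hard below the threshold, and we prove that this assumption is equivalent to the conclusion. The main step shows that if detection is hard, then every efficiently computable bounded function, after slight noise, is close to a low-degree polynomial under the \emph{planted} distribution. Its proof uses reverse hypercontractivity and analytic continuation in the noise parameter.
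\end{abstract}

\tableofcontents

\section{Introduction}

The stochastic block model is a basic example of an inference problem with a sharp computational threshold. Above the Kesten--Stigum (KS) threshold, polynomial-time algorithms reach constant correlation with the hidden partition \cite{Mas14,AS18}. Below it they are conjectured to fail \cite{DKMZ11}. This paper asks how much correlation they can still obtain there.

\paragraph{The model and the recovery rate.}
\begin{definition}[Symmetric block model]
In $\SSBM(n,p,\eps,k)$, with $k\ge2$ and $\eps\ne0$, the labels $x_1,\dots,x_n$ are independent and uniform in $[k]$. The membership matrix is $M_{ij}=\mathbf 1\{x_i=x_j\}-1/k$. Given $x$, each pair $e=\{i,j\}$ is an edge of the graph $Y$ independently with probability $p(1+\eps M_e)$. With $d=pn$, the KS ratio is
\[
\lambda=\frac{\eps^2d}{k^2(1-d/n)}\,.
\]
A sequence of parameters, indexed by an infinite set of $n$, is \emph{subcritical} if $\limsup\lambda<1$ and there is a constant $K$ such that both edge probabilities $q$ satisfy $q/p,\ (1-q)/(1-p)\in[1/K,K]$.
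\end{definition}
The condition involving $K$ holds whenever $0<\eps\le1$ and $d\le n/3$. Throughout, $P=\SSBM(n,p,\eps,k)$ and $Q=\mathbb G(n,p)$. Algorithms and tests may be randomized, and they know the parameters.

\begin{definition}[Recovery rate \cite{DHSS25}]
An algorithm achieves rate $\delta$ with probability $\pi$ if, with probability at least $\pi$ under $P$, it outputs a nonzero matrix $\hat M$ with $\ip{\hat M,M}\ge\delta\nf{\hat M}\nf M$.
\end{definition}

\paragraph{Low-degree evidence.}
For bounded $k$, low-degree polynomials fail to separate $P$ from $Q$ below the threshold \cite{HS17,Hop18,BBKMW21}. This supports the standard conjecture that \emph{strong detection}, meaning testing with both errors $o(1)$, is hard there. To reach recovery, Ding, Hua, Slot and Steurer \cite{DHSS25} used the following stronger hypothesis, adapted from Moitra and Wein \cite{MW23}. Write $R(f)=\E_Pf/\sqrt{\E_Qf^2}$.

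\begin{conjecture}[Extended low-degree conjecture with exponent $\theta$]\label{conj}
Every $[0,1]$-valued $f$ that is computable in time $\exp(n^\theta)$ and has $\E_Pf=\Omega(1)$ satisfies $R(f)=O\big(\max_{\deg g\le n^\theta}R(g)\big)$.
\end{conjecture}

They deduced that, for $k,d\le n^{o(1)}$, no algorithm running in time $\exp(n^{0.99})$ achieves rate $n^{-1/2+c}$ for any constant $c>0$. The identity matrix already achieves rate about $\sqrt{(k-1)/n}$. So their theorem leaves open whether looking at the graph gains nothing, a constant factor, or an unbounded factor.

\begin{question}
What is the best recovery rate of efficient algorithms below the KS threshold?
\end{question}

General forms of the low-degree conjecture are now known to be false \cite{Mao26}, so one would also like to assume as little as possible.

\begin{question}
Does the answer follow from hardness of strong detection alone?
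\end{question}

\section{Main result}

\subsection{The exact recovery rate}
Let
\[
\delta^\star=\sqrt{\frac{k-1}{(1-\lambda)\,n}}\,.
\]
Our reduction starts from a slightly easier instance. For a constant $\eta>0$ put $n_\eta=\lceil(1+\eta)n\rceil$ and
\[
P^\eta=\SSBM(n_\eta,p,(1+\eta)\eps,k),\qquad Q^\eta=\mathbb G(n_\eta,p).
\]
The KS ratio of $P^\eta$ is $(1+\eta)^3\lambda+o(1)$. We always take $\eta$ small enough that $P^\eta$ is subcritical. The main theorem is unconditional.

\begin{theorem}[Exact recovery rate]\label{thm:main}
Let $P$ be subcritical with $k^4\log^2n=o(n)$. Fix constants $\gamma,\pi\in(0,1)$ and $\eta>0$.
\begin{enumerate}
\item[(a)] A polynomial-time algorithm achieves rate $(1-\gamma)\delta^\star$ with probability $1-o(1)$.
\item[(b)] Suppose an algorithm with running time $T$ achieves rate $(1+\gamma)\delta^\star$ with probability $\pi$. Then a test with running time $T\cdot n^{O(k^2\log k)}$ accepts $P^\eta$ with probability $1-o(1)$ and accepts $Q^\eta$ with probability at most $n^{-k^2}$.
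\end{enumerate}
\end{theorem}

\begin{corollary}[Lower bound under the low-degree conjecture]\label{cor:ld}
Let $P$ be subcritical, and let $\theta\in(0,1)$ satisfy $k^2\log^2n=o(n^\theta)$ and $k^2n^\theta=o(n)$. Assume Conjecture~\ref{conj} with exponent $\theta$ for $(P^\eta,Q^\eta)$, for some $\eta>0$. Then, for every constant $\gamma>0$, no algorithm with running time $\exp(n^\theta/2)$ achieves rate $(1+\gamma)\delta^\star$ with constant probability.
\end{corollary}

The choice $\theta=0.995$ covers running time $\exp(n^{0.99})$ and all $k\le n^{o(1)}$, which is the setting of \cite{DHSS25}. The choice $\theta=1/2$ covers all $k=o(n^{1/4}/\log n)$.

\paragraph{Comparison with earlier work.}
Li \cite{Li26} extended the approach of \cite{DHSS25} to rule out constant rate for $k\ll n^{1/8}$, under a low-degree heuristic for an auxiliary testing problem. For the restricted class of polynomial estimators, Sohn and Wein \cite{SW25} and Chin, Mossel, Sohn and Wein \cite{CMSW25} proved unconditional correlation bounds. The bound in \cite{CMSW25} is $C\sqrt{k/n}$, with an unspecified constant, for $k\le n^{1/2-\Omega(1)}$ and degree a small power of $n$. Theorem~\ref{thm:main} applies to all algorithms and identifies the constant.

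The idea of amplifying an algorithm by using noise to suppress its high-degree part is due to Nagda and Raghavendra \cite{NR25}, for planted clique. Nagda and Wein \cite{NW26} used it to derive optimal error rates for \emph{testing} in Gaussian models from hardness of strong detection, with slightly superpolynomial overhead. Our Lemmas~\ref{lem:expand} and~\ref{lem:norms} are block-model counterparts of their large-set expansion and ratio-of-norms properties. The continuation argument that joins these lemmas is, to our knowledge, new. It lets us treat estimation, growing $k$, and polynomial overhead for fixed $k$.

\subsection{Necessity of the hypothesis, and more blocks}

\begin{theorem}[Recovery from detection]\label{thm:converse}
Let $P$ be subcritical with $k=o(n)$. Suppose a test with running time $T$ accepts $P$ with probability $1-o(1)$ and accepts $Q$ with probability $\exp(-\omega(k^2))$. Then an algorithm with running time $T\cdot n^{O(k^2)}$ achieves rate $\omega(\sqrt{k/n})$ with probability $1-o(1)$.
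\end{theorem}

\begin{corollary}[Equivalence for a fixed number of blocks]\label{cor:equiv}
Fix $k$. The following statements, each quantified over all subcritical sequences, are equivalent.
\begin{enumerate}
\item[(i)] No polynomial-time test achieves strong detection.
\item[(ii)] No polynomial-time algorithm achieves rate $\omega(n^{-1/2})$ with probability $1-o(1)$.
\item[(iii)] For every constant $\gamma>0$, no polynomial-time algorithm achieves rate $(1+\gamma)\delta^\star$ with constant probability.
\end{enumerate}
\end{corollary}

Beyond $n^{1/4}$ blocks we do not obtain the exact constant. A refinement of the cross-validation argument of \cite{DHSS25} still gives the order $\sqrt{k/n}$, for every $k$ and with one call to the algorithm.

\begin{theorem}[Any number of blocks]\label{thm:allk}
Let $P$ be subcritical with $\lambda=\Omega(1)$, and let $L=L_n\to\infty$ be given. Suppose an algorithm with running time $T$ achieves rate $L\sqrt{k/n}$ with probability $\pi$. Then a test with running time $T+\mathrm{poly}(n)$ accepts $\SSBM(n,p,(1+\eta)\eps,k)$ with probability at least $\pi-o(1)$ and accepts $Q$ with probability $\exp(-\Omega(Lk^2))$.
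\end{theorem}

\section{Preliminaries}

\subsection{Basic identities}
Put $\kappa=1-1/k$, $\chi_e=(Y_e-p)/\sqrt{p(1-p)}$ and $\beta=\eps\sqrt{p/(1-p)}$, so that $\beta^2=\lambda k^2/n$. For a set $S$ of pairs we write $\chi_S=\prod_{e\in S}\chi_e$, and likewise for other quantities indexed by pairs.

Given $x$, the likelihood ratio of the pair $e$ with respect to $Q$ is $1+\beta M_e\chi_e\in[1/K,K]$. Writing $\sigma_e^2=\operatorname{Var}(\chi_e\mid x)$, we get
\begin{equation}\label{eq:edge}
\E[\chi_e\mid x]=\beta M_e,\qquad|\beta\chi_e|\le K,\qquad K^{-2}\le\sigma_e^2\le K^2,\qquad\E\sigma_e^2=1-\lambda(k-1)/n.
\end{equation}
For $j\notin\{i,l\}$,
\begin{equation}\label{eq:series}
\E[M_{ij}\mid x_i]=0,\qquad\E[M_{ij}M_{jl}\mid x_i,x_l]=M_{il}/k.
\end{equation}
Hence a cycle $S$ has $\E M_S=(k-1)k^{-|S|}$. Along a forest, the variables $(M_e,Y_e)$ are independent.

We have $M=\sum_{a\in[k]}\bu_a\bu_a^\top$, where $\bu_a(i)=\mathbf 1\{x_i=a\}-1/k$. If $n_a$ is the size of block $a$, then $\nf M^2=(1-2/k)\sum_an_a^2+n^2/k^2$. This is at least $\kappa n^2/k$, and its mean is at most $\kappa n^2/k+n$. So for $k=o(n)$,
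\begin{equation}\label{eq:normM}
\nf M^2\ge\kappa n^2/k\ \text{ always},\qquad\nf M^2=(1+o(1))\kappa n^2/k\ \text{ with probability }1-o(1).
\end{equation}

\subsection{Noise}
A \emph{$t$-noisy copy} of a graph keeps each pair with probability $t$ and otherwise resamples it from $\mathrm{Ber}(p)$. This preserves $Q$ and multiplies the bias $\eps$ by $t$. Let $T_tf(Y)$ be the mean of $f$ on a $t$-noisy copy of $Y$. Then $T_tf=\sum_jt^jf^{=j}$, where $f^{=j}$ is the projection of $f$ in $L^2(Q)$ onto the span of $\{\chi_S:|S|=j\}$.

For a constant $\rho\in(1/(1+\eta),1)$ we write $P'=\SSBM(n,p,\eps/\rho,k)$. We enlarge $K$ so that it serves for $P$, $P'$ and $P^\eta$.

\subsection{Organization}
Section~\ref{sec:tech} describes the ideas. Appendix~\ref{app:main} proves Theorem~\ref{thm:main} and the corollaries from two ingredients, which are established in Appendices~\ref{app:approx} and~\ref{app:cert}. Appendix~\ref{app:other} proves Theorems~\ref{thm:converse} and~\ref{thm:allk}. Appendix~\ref{app:facts} states the results we quote.

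\section{Techniques}\label{sec:tech}

At rate $\delta^\star$ and for bounded $k$, the signal in a cross-validation statistic is only comparable to its noise. We therefore use a different test, which looks at how the algorithm responds to noise.

\paragraph{Testing for smoothness.}
Let $f$ be a bounded function derived from the algorithm. For $Y\sim Q$, the curve $t\mapsto T_tf(Y)$ on $[0,\rho]$ is typically within about $\rho^m$ of a polynomial of degree $m$. We can check this by sampling. For a family $\mathcal F$ of such functions, define
\begin{equation}\label{eq:gm}
g_m(Y)=\max_{f\in\mathcal F}\ \min_{\deg h\le m}\ \max_{t\in[0,\rho]}|T_tf(Y)-h(t)|\ \in[0,1].
\end{equation}

\begin{algorithm}[Test used in Theorem~\ref{thm:main}]\label{alg}
\mbox{}\\
\textbf{Input:} a graph $Y''$ on $n_\eta$ vertices, and integers $m_0\le D$.\\
\textbf{Output:} accept or reject.
\begin{enumerate}
\item Let $Y'$ denote a $\rho_0$-noisy copy of the subgraph induced by a uniformly random injection $[n]\to[n_\eta]$, where $\rho_0=1/(\rho(1+\eta))$. This channel maps $P^\eta$ to $P'$ and $Q^\eta$ to $Q$.
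\item For $m_0\le m\le D$, estimate $a_m(Y'')=\E[g_m(Y')\mid Y'']$ to within $\rho^D$, with total failure probability at most $\rho^D$.
\item Accept if, for some $m$, the estimate of $a_m$ exceeds $2\rho^{m/2}$.
\end{enumerate}
\end{algorithm}

\paragraph{Analytic continuation.}
Suppose the test fails to accept $P^\eta$ with high probability. Reverse hypercontractivity then shows that $\E_{P'}g_m$ decays exponentially in $m$. So for any random variable $W$, the function $\phi(t)=\E_{P'}[W\,T_tf]$ is nearly analytic around $[0,\rho]$. If $W$ is orthogonal to low-degree polynomials, then $\phi$ vanishes to high order at $0$. The two-constants theorem carries this smallness from $0$ to $\rho$.

\paragraph{Finding the constant.}
It remains to see how $M_{ij}$ and $M_{ij}M_{i'j'}$ correlate with polynomials. We build dual certificates in the style of \cite{SW22,SW25,CMSW25} and show that only paths contribute to leading order. A cluster expansion keeps this valid up to degree $o(n/k^2)$. The reduction needs degree about $k^2$, which explains the limit $n^{1/4}$. The four-index certificate controls the fluctuations of $\ip{\hat M,M}$, so we also exclude algorithms that succeed only with constant probability.

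\section{Conclusion and future directions}
For fixed $k$, the optimal recovery rate below the KS threshold is $\delta^\star$ if and only if strong detection is hard there. We leave two questions open.
\begin{itemize}
\item Does the exact constant persist for all $k=o(\sqrt n)$? This would call for a reduction whose overhead is not exponential in $k^2$.
\item What is the rate in the critical window $\lambda\to1$?
\end{itemize}

\appendix

\section{The optimal recovery rate}\label{app:main}

The estimator counts self-avoiding paths, as in \cite{Mas14,HS17}. Fix an integer $\ell$, and put $z_e=\beta\chi_e/k$ and $\Lambda_\ell=\lambda+\dots+\lambda^\ell$. Let $G$ be the symmetric matrix with zero diagonal and
\begin{equation}\label{eq:G}
G_{ij}=\kappa\sum_Sz_S\qquad(i\ne j),
\end{equation}
where $S$ runs over the paths from $i$ to $j$ in the complete graph with at most $\ell$ edges. It can be computed in time $n^{O(\ell)}$.

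\begin{lemma}[Path estimator]\label{lem:paths}
If $P$ is subcritical and $k=o(n)$, then $\ip{G,M}$ and $\nf G^2$ both have mean $\kappa^2\Lambda_\ell n+o(n)$ and variance $O(n)$.
\end{lemma}

The lower bound rests on the next two statements. We call $W=W(x,Y)$ \emph{$D$-orthogonal} under a model if $\E[Wg(Y)]=0$ for every polynomial $g$ of degree at most $D$.

\begin{theorem}[Polynomial approximation]\label{thm:approx}
Let $P$ be subcritical with $k^4\log^2n=o(n)$, and fix $\eta$, $\rho$ and $b>0$. Let $\mathcal F$ be a family of at most $n^5$ functions, each the expected output of a given time-$T$ algorithm with outputs in $[-1,1]$. For suitable $m_0$ and $D=\Theta(k^2\log n\log k)$, Algorithm~\ref{alg} runs in time $Te^{O(D)}$ and accepts $Q^\eta$ with probability at most $n^{-k^2}$. Moreover, for each large $n$ at least one of the following holds.
\begin{enumerate}
\item[(i)] It accepts $P^\eta$ with probability at least $1-1/n$.
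\item[(ii)] $|\E_{P'}[W\,T_\rho f]|\le n^{-b}\|W\|_{L^2(P')}$ for all $f\in\mathcal F$ and all $W$ that are $D$-orthogonal under $P'$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Low-degree certificates]\label{thm:cert}
Let $P$ be subcritical with $\limsup\lambda<\bar\lambda<1$, and let $D\to\infty$. Assume either
\[
\text{(I) }\ k=O(1)\text{ and }D=O(\log n),\qquad\text{or}\qquad\text{(II) }\ k\to\infty\text{ and }k^2D=o(n).
\]
For distinct $i,j,i',j'$ there are functions $U_{ij}$ and $U_{ij,i'j'}$ of $(x,Y)$ such that $M_{ij}-U_{ij}$ and $M_{ij}M_{i'j'}-U_{ij,i'j'}$ are $D$-orthogonal, and
\begin{equation}\label{eq:U1}
n\,\E U_{ij}^2\le\kappa^2\lambda/(1-\lambda)+o(1).
\end{equation}
For each fixed $\ell$ there is also a symmetric random matrix $V$, with zero diagonal and $\E\Tr V^4=O(n)$, such that
\begin{align}
n\,\E(U_{ij}-V_{ij})^2&\le C_0\bar\lambda^\ell+o(1),\label{eq:U2}\\
n^2\,\E\Big(U_{ij,i'j'}-V_{ij}V_{i'j'}-\frac{V_{ii'}V_{jj'}+V_{ij'}V_{ji'}}{k-1}\Big)^2&\le C_0\bar\lambda^\ell+o(1).\label{eq:U3}
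\end{align}
The constant $C_0$ depends only on $\bar\lambda$.
\end{theorem}

We also need the low-degree testing bound of \cite{Hop18,BBKMW21} in a wider range. It is proved in Appendix~\ref{app:cert}.

\begin{lemma}\label{lem:ldlr}
If $P$ is subcritical and $k^2D=o(n)$, then $\max_{\deg g\le D}R(g)\le e^{O(k^2)}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Part (a).}
Output $\kappa I+G$. By Lemma~\ref{lem:paths}, with probability $1-o(1)$ both $\ip{\kappa I+G,M}$ and $\nf{\kappa I+G}^2$ equal $\kappa^2(1+\Lambda_\ell)n+o(n)$. By \eqref{eq:normM}, the rate is $(1+o(1))\sqrt{(k-1)(1+\Lambda_\ell)/n}$. Take $\ell$ to be a large constant.

\paragraph{Part (b): setup.}
Fix $\bar\lambda<1$ above the limit superior of the KS ratio of $P^\eta$. Let $\gamma_1>0$ be a small constant, specified at the end. Choose $\ell$ large and $\rho$ close to $1$ so that, with $\lambda'=\lambda/\rho^2$,
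\[
\bar\lambda^{\ell/2}\le\gamma_1,\qquad\lambda'/(1-\lambda')-\Lambda_\ell\le\gamma_1.
\]
Let $\hat M$ be the output of the algorithm. Let $F$ be the off-diagonal part of $(\hat M+\hat M^\top)/(2\nf{\hat M})$, with $F=0$ if $\hat M=0$. Thus $\nf F\le1$.

Choose a constant $b_0>0$ with $\nf G\le n^{b_0}$ for every graph. Let $\mathcal F$ consist of the expectations, over the algorithm's coins, of all the quantities
\[
F_{ij}F_{i'j'}\qquad\text{and}\qquad n^{-b_0}F_{ij}\ip{F,G}.
\]
Our test is the one in Theorem~\ref{thm:approx}, with $b=b_0+5$. It has the required running time and the required behaviour under $Q^\eta$.

Suppose that alternative (i) fails for infinitely many $n$. Pass to a subsequence of these on which $k$ is bounded or $k\to\infty$. Then (ii) holds, and Theorem~\ref{thm:cert} applies to $P'$ and $D$.

Draw $(x,Y')\sim P'$ and let $Y$ be a $\rho$-noisy copy of $Y'$, so that $(x,Y)\sim P$. Compute $F$ and $G$ from $Y$, and the certificates from $(x,Y')$. Let $U=(U_{ij})$, with zero diagonal. Since $\E[Wf(Y)]=\E[W\,T_\rho f(Y')]$, alternative (ii) gives the following rule. In an expectation against a member of $\mathcal F$, we may replace $M_{ij}$ by $U_{ij}$, or $M_{ij}M_{i'j'}$ by $U_{ij,i'j'}$, at cost $O(n^{-b})$. In particular,
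\begin{equation}\label{eq:cross}
\E\ip{F,G}\ip{F,M}=\E\ip{F,G}\ip{F,U}+o(1).
\end{equation}

\paragraph{The second moment.}
Below, $C$ denotes constants that depend only on $\bar\lambda$. We claim that
\begin{equation}\label{eq:second}
\E\ip{F,M}^2\le\E\ip{F,U}^2+C\gamma_1n+o(n).
\end{equation}
Expand $\ip{F,M}^2=\sum F_{ij}F_{i'j'}M_{ij}M_{i'j'}$. The terms with a repeated index sum to
\[
4\sum_i\Big(\sum_jF_{ij}M_{ij}\Big)^2-2\sum_{i,j}F_{ij}^2M_{ij}^2\ \le\ 4\sum_a\|F\bu_a\|^2=4\ip{F^2,M}.
\]
Here we used $M_{ij}=\bu_{x_i}(j)$. Each entry of $F^2$ is a sum of $n$ products of two entries of $F$. So the replacement rule and \eqref{eq:U1} give
\[
\E\ip{F^2,M}\le1+\E\nf{F^2}\nf U+o(1)=O(\sqrt n).
\]

In the terms with distinct indices, replace $M_{ij}M_{i'j'}$ by $U_{ij,i'j'}$, and then by the expression in $V$ from \eqref{eq:U3}. Since $\sum F_{ij}^2F_{i'j'}^2\le1$, Cauchy--Schwarz bounds the cost by $C\gamma_1n+o(n)$.

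Now drop the condition that the indices be distinct. The entries of $V\otimes V$ with a repeated index have squares summing to at most $4\sum_i(V^2)_{ii}^2\le4\Tr V^4$. So this costs $O(\sqrt n)$, and we arrive at
\[
\E\ip{F,V}^2+\frac2{k-1}\,\E\Tr(FVFV).
\]
The second term is $O(\sqrt n)$, because $|\Tr(FVFV)|\le\|V\|_{\rm op}^2\le(\Tr V^4)^{1/2}$. By \eqref{eq:U1} and \eqref{eq:U2}, the first term is within $C\gamma_1n+o(n)$ of $\E\ip{F,U}^2$. This proves \eqref{eq:second}.

\paragraph{Finishing the proof.}
The entries of $T_\rho G$ have degree at most $\ell\le D$, so $\E\ip{U,G}=\E\ip{M,G}$. Lemma~\ref{lem:paths} and \eqref{eq:U1} now give
\[
\E\nf{U-G}^2\le\kappa^2n\big(\lambda'/(1-\lambda')-\Lambda_\ell\big)+o(n)\le\gamma_1n+o(n).
\]
Together with \eqref{eq:cross} and \eqref{eq:second}, this yields
\begin{equation}\label{eq:resid}
\E\ip{F,M-G}^2\le\E\ip{F,U-G}^2+C\gamma_1n+o(n)\le C\gamma_1n+o(n).
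\end{equation}
The matrix $M-\kappa I-G$ is symmetric with zero diagonal. Hence
\[
\ip{\hat M,M}/\nf{\hat M}\le\nf{\kappa I+G}+\ip{F,M-G}.
\]
With probability $1-o(1)$, the first term on the right is at most $(1+o(1))\kappa\sqrt{n/(1-\lambda)}$. When the algorithm succeeds, \eqref{eq:normM} shows that the left side is at least $(1+\gamma)\kappa\sqrt{n/(1-\lambda)}$. So $\ip{F,M-G}\ge\gamma\sqrt n/3$ with probability at least $\pi-o(1)$. This contradicts \eqref{eq:resid} when $\gamma_1$ is small enough in terms of $\gamma$, $\pi$ and $\bar\lambda$. Therefore (i) holds for all large $n$.\qed

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:ld}]
The assumptions imply $k^4\log^2n=o(n)$. Given such an algorithm, Theorem~\ref{thm:main}(b) produces a test $f$ with running time at most $\exp(n^\theta)$. For the pair $(P^\eta,Q^\eta)$ it has power $1-o(1)$ and $R(f)\ge(1-o(1))n^{k^2/2}$. Conjecture~\ref{conj} and Lemma~\ref{lem:ldlr} give $R(f)\le e^{O(k^2)}$, a contradiction.
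\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
For fixed $k$ both reductions have polynomial overhead. Theorem~\ref{thm:main}(b) shows that (i) implies (iii). Since $\delta^\star=O(n^{-1/2})$, (iii) implies (ii). Theorem~\ref{thm:converse} shows that (ii) implies (i).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:paths}}
Call variables $(z_e)$ \emph{small} if they are independent given $x$ and satisfy
\[
|z_e|=O(1),\qquad\E[z_e^2\mid x]=O(1/n),\qquad|\E[z_e\mid x]|=O(k|M_e|/n).
\]
By \eqref{eq:edge}, the variables in \eqref{eq:G} are small.

\begin{lemma}\label{lem:pattern}
Let $H$ be a fixed connected graph with cycle rank $c$, and fix multiplicities $m_e\ge1$. For small variables, the sum of $\E\big|\E[\prod_{e\in H}z_e^{m_e}\mid x]\big|$ over all embeddings of $H$ in $[n]$ is $O(n(k/n)^c)$.
\end{lemma}
\begin{proof}
The conditional mean of the factor for $e=\{i,j\}$ is $O((1+k\mathbf 1\{x_i=x_j\})/n)$. On the $c$ edges outside a spanning tree, bound this by $O(k/n)$. On the tree these bounds are independent, and each has mean $O(1/n)$. There are at most $n^{|V(H)|}$ embeddings.
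\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
A path $S$ from $i$ to $j$ with $l$ edges has $\E[z_SM_{ij}]=\kappa(\lambda/n)^l$ and $\E z_S^2=(\lambda/n)^l$. There are $(1+o(1))n^{l+1}$ directed paths with $l$ edges. The union of two different paths with the same ends contains a cycle, so such pairs contribute $O(k)$ to $\E\nf G^2$. This gives both means.

In either variance, vertex-disjoint terms are independent. Two terms that share a vertex have connected union, so their joint moments sum to $O(n)$ by Lemma~\ref{lem:pattern}. By the same lemma and symmetry, the absolute means of the terms containing a given vertex sum to $O(1)$. Hence the products of means also sum to $O(n)$.
\end{proof}

\section{Polynomial approximation from hardness of detection}\label{app:approx}

We prove Theorem~\ref{thm:approx} from two lemmas. Both are stated under its hypotheses.

\begin{lemma}[Expansion]\label{lem:expand}
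Let $Y''\sim P^\eta$ and let $Y'$ be as in Algorithm~\ref{alg}. Let $a(Y'')$ and $g(Y')$ take values in $[0,1]$, with $a$ invariant under permutations of the vertices. If $\alpha=\E a\cdot\E g\ge e^{-o(n/k)}$, then $\E[ag]\ge(\alpha n^{-k})^{C}$, where $C$ depends only on $\eta,\rho,K$.
\end{lemma}

\begin{lemma}[Comparison of norms]\label{lem:norms}
If $g$ is in the span of $\{\chi_S:|S|=j\}$, then $\E_{P'}g^2\le2(K^2+4k^4)^j\,\E_Qg^2$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:approx}}
Set $m_0=\lceil C_1k^2\log n\rceil$ and $D=\lceil C_2k^2\log n\log k\rceil$. We choose $C_1$ large, and then $C_2$ large. Note that $D=o(n/k^2)$.

\paragraph{Running time.}
Let $\varsigma=\rho^D/10$, and take a grid in $[0,\rho]$ of mesh $\varsigma/n^3$. The curve $t\mapsto T_tf(Y)$ is $n^2$-Lipschitz, by coupling the noise. By Fact~\ref{fact:poly}(a), a polynomial of degree $m\le n$ that is bounded by $3$ on the grid is $O(n^2)$-Lipschitz on $[0,\rho]$. So restricting \eqref{eq:gm} to the grid changes it by at most $\varsigma$.

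Estimate the values on the grid to within $\varsigma$ by sampling, and compute the best fit by linear programming. Averaging over samples of $Y'$ then estimates $a_m$. By Hoeffding's inequality, time $T\cdot\mathrm{poly}(n,1/\varsigma)=Te^{O(D)}$ suffices.

\paragraph{The null distribution.}
Truncate $T_tf=\sum_jt^jf^{=j}$ at degree $m$ and use $\E_Q|f^{=j}|\le1$. This gives $\E_Qg_m\le n^5\rho^m/(1-\rho)$. If the estimates are accurate, acceptance requires $a_m>\rho^{m/2}$ for some $m$. By Markov's inequality, the test accepts $Q^\eta$ with probability at most
\[
\rho^D+\sum_{m\ge m_0}\frac{n^5\rho^{m/2}}{1-\rho}\le n^{-k^2}.
\]

\paragraph{The planted distribution.}
Suppose (i) fails. Let $a$ be the indicator that $a_m\le3\rho^{m/2}$ for all $m_0\le m\le D$. It is permutation invariant, and $\E_{P^\eta}a\ge1/(2n)$. If $\E_{P'}g_m\ge e^{-m}$, then Lemma~\ref{lem:expand} applies and gives
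\[
\Big(\frac{\E_{P'}g_m}{2n^{k+1}}\Big)^C\le\E[a\,g_m(Y')]=\E[a\,a_m]\le3\rho^{m/2}.
\]
So there is a constant $c\in(0,1/2]$, depending only on $\eta,\rho,K$, such that for $C_1$ large,
\begin{equation}\label{eq:decay}
\E_{P'}g_m\le e^{-2cm}\qquad(m_0\le m\le D).
\end{equation}

Fix $f\in\mathcal F$ and a $D$-orthogonal $W$ of norm $1$. Put $\phi(t)=\E_{P'}[W\,T_tf]$, so $|\phi|\le1$ on $[0,1]$. Multiply the best degree-$m$ approximation of $t\mapsto T_tf(Y')$ by $W$ and take expectations. The result is a polynomial $h_m$ of degree at most $m$ with
\[
\max_{[0,\rho]}|\phi-h_m|\le\E[|W|g_m]\le(\E g_m)^{1/2}\le e^{-cm}.
\]
Let $\mathcal O$ be the filled Bernstein ellipse of $[0,\rho]$ with parameter $e^{c/2}$. Apply Fact~\ref{fact:poly}(b) to $h_{m_0}$ and to each difference $h_{m+1}-h_m$. On $\mathcal O$ we get
\begin{equation}\label{eq:outer}
|h_D|\le2e^{cm_0/2}+\sum_{m\ge m_0}2e^{-cm}e^{c(m+1)/2}\le e^{m_0}.
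\end{equation}

By orthogonality, $\phi(t)=\sum_{j>D}t^j\,\E_{P'}[Wf^{=j}]$. Let $\tau=k^{-C_3}$, where the constant $C_3$ is large enough that $\tau\sqrt{K^2+4k^4}\le1/10$. Lemma~\ref{lem:norms} gives $|\phi|\le e^{-D}$ on $[0,\tau]$. Hence
\begin{equation}\label{eq:inner}
|h_D|\le2e^{-cD}\qquad\text{on }[0,\tau].
\end{equation}

Let $\varpi$ be the probability that planar Brownian motion started at $\rho$ hits $[0,\tau]$ before leaving $\mathcal O$. We claim that $\varpi=\Omega(1/\log k)$. Fix a constant $r_0<\rho/2$ such that $\mathcal O$ contains the disc $|z|\le2r_0$, and enlarge $C_3$ so that $\tau<r_0$. Consider three stages.
\begin{itemize}
\item The motion reaches $|z|=r_0$ inside $\mathcal O$ with probability $\Omega(1)$.
\item It then reaches $|z|=\tau/2$ before $|z|=2r_0$ with probability $\log2/\log(4r_0/\tau)$.
\item By scale invariance, it then hits $[0,\tau]$ before $|z|=\tau$ with probability $\Omega(1)$.
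\end{itemize}
This proves the claim. Fact~\ref{fact:poly}(c), \eqref{eq:outer} and \eqref{eq:inner} now give
\[
|\phi(\rho)|\le e^{-cD}+2\exp\big(m_0-\Omega(D/\log k)\big).
\]
The implied constant does not depend on $C_2$. For $C_2$ large the bound is at most $n^{-b}$, which is (ii).\qed

\subsection{Proof of Lemma~\ref{lem:expand}}
Since the injection is uniform and $a$ is invariant, we may average $g$ over permutations and take the injection to be the inclusion $[n]\subset[n_\eta]$. Let $x''$ be the labeling of $[n_\eta]$ and $x$ its restriction to $[n]$. Then $\E[a\mid x'']$ and $\E[g\mid x]$ depend only on the \emph{types} of the labelings, that is, on the vectors of block sizes.

\paragraph{Matching the types.}
There are at most $(2n)^k$ types of either length. Put $B=\log(1/\alpha)+k\log(2n)=o(n/k)$. By pigeonhole there are types $\mathbf n''$ and $\mathbf n$ such that each of
\[
\Pr[\mathbf n''],\qquad\E[a\mid\mathbf n''],\qquad\Pr[\mathbf n],\qquad\E[g\mid\mathbf n]
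\]
is at least $e^{-B}$.

By Fact~\ref{fact:types} and $B=o(n/k)$, every block size in $\mathbf n$ is $(1+o(1))n/k$, and $\sum_l(\mathbf n_l-n/k)^2=O(Bn/k)$. The same holds for $\mathbf n''$, with $n_\eta$ in place of $n$. Therefore $\mathbf n''-\mathbf n$ is nonnegative, and it is a type on $n_\eta-n\ge\eta n$ vertices. Its squared distance from the balanced vector is $O(Bn/k)$, so by Fact~\ref{fact:types} it has probability $e^{-O(B)}$. Thus, with probability $e^{-O(B)}$, the labelings $x''$ and $x$ have types $\mathbf n''$ and $\mathbf n$ simultaneously.

\paragraph{The edges.}
Condition on such an $x''$, and average $a$ over the pairs not contained in $[n]$. Let $\mu_e$ be the conditional law of $Y'_e$. The channel from $Y''_e$ to $Y'_e$ resamples from $\mathrm{Ber}(p)$ with probability $1-\rho_0$. So each of its rows dominates $\alpha_0\mu_e$, where $\alpha_0=(1-\rho_0)/K$.

Subtract $\alpha_0\mu_e$ from each row and renormalize. This factors the channel into two steps. The first has output law $\mu_e$, and the second resamples from $\mu_e$ with probability $\alpha_0$. Apply Fact~\ref{fact:rhc} to $g$ and to the conditional mean of $a$ given the intermediate graph. We obtain
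\[
\E[ag\mid x'']\ge\big(\E[a\mid x'']\,\E[g\mid x]\big)^{O(1)}\ge e^{-O(B)}.
\]
Hence $\E[ag]\ge e^{-O(B)}$.\qed

\subsection{Proof of Lemma~\ref{lem:norms}}
Here $\beta$ and $\sigma_e$ refer to $P'$, so $\beta^2\le k^2/n$. Write $g=\sum_A\hat g_A\chi_A$. Expanding around the conditional means gives
\begin{equation}\label{eq:gexp}
\E[g^2\mid x]=\sum_S\sigma_S^2\Big(\sum_{A\supseteq S}\hat g_A\,\beta^{|A\setminus S|}M_{A\setminus S}\Big)^2.
\end{equation}
Let $\Sigma_l$ be the matrix $(\beta^{2l}\E M_BM_{B'})$, indexed by sets $B,B'$ of $l$ pairs. Let $\tilde M$ be an independent copy of $M$, and put $y_e=\beta^2M_e\tilde M_e$. Then $\nf{\Sigma_l}^2=\E\,e_l(y)^2$, where $e_l$ is the elementary symmetric polynomial of degree $l$. By Cauchy's estimate on the circle of radius $r=1/(4k^4)$,
\[
r^{2l}e_l(y)^2\le\max_{|w|=r}\prod_e|1+wy_e|^2\le\exp\Big(2r\Big|\sum_ey_e\Big|+r^2\sum_ey_e^2\Big).
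\]
We have $\sum_ey_e^2\le k^4$ and $2|\sum_ey_e|\le k^2(\ip{M,\tilde M}/n+1)$. Also $\ip{M,\tilde M}=\sum_{a,a'}\ip{\bu_a,\tilde\bu_{a'}}^2$.

Each $\ip{\bu_a,\tilde\bu_{a'}}$ is a sum of $n$ independent centered terms in $[-1,1]$. Hoeffding's lemma gives $\E\exp(\ip{\bu_a,\tilde\bu_{a'}}^2/4n)\le\sqrt2$. By convexity, $\E\exp(\ip{M,\tilde M}/(4k^2n))\le\sqrt2$. It follows that
\[
\E\,e_l(y)^2\le\sqrt2\,e^{1/16+1/256}\,r^{-2l}\le2r^{-2l},
\]
so $\|\Sigma_l\|_{\rm op}\le2(4k^4)^l$. Inserting this in \eqref{eq:gexp} gives
\[
\E_{P'}g^2\le\sum_A\hat g_A^2\sum_{S\subseteq A}2K^{2|S|}(4k^4)^{j-|S|}=2(K^2+4k^4)^j\,\E_Qg^2.\qquad\qed
\]

\section{Low-degree certificates}\label{app:cert}

We prove Theorem~\ref{thm:cert} and Lemma~\ref{lem:ldlr}. The use of a dual certificate follows \cite{SW25,CMSW25}. In case (II) its coefficients are the cumulants of \cite{SW22}.

\subsection{Construction}
Let $r\in\{1,2\}$. Let $\mathcal R$ consist of the pair $\{1,2\}$ if $r=1$, and of the pairs $\{1,2\},\{3,4\}$ if $r=2$. Call the vertices $1,\dots,2r$ \emph{roots}, and put $\psi=M_{\mathcal R}$. Define
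\[
\omega_e=\begin{cases}\sigma_e^2/\E\sigma_e^2&\text{in case (I)},\\1&\text{in case (II)},\end{cases}\qquad
\zeta_e=\frac{\beta\omega_e(\chi_e-\beta M_e)}{k\sigma_e^2},\qquad\nu_e=\frac{\omega_e^2}{\sigma_e^2}.
\]
Then
\[
\E[\zeta_e\mid x]=0,\qquad\E[k\zeta_e\chi_e\mid x]=\beta\omega_e,\qquad\E[\zeta_e^2\mid x]=\lambda\nu_e/n.
\]
In both cases $\nu_e=O(1)$ and $\E\nu_e=1+o(1)$. In case (I) this follows from \eqref{eq:edge}. In case (II) it holds because $\sigma_e^2=1+O(1/k)$ when the two labels differ. In particular, the $\zeta_e$ are small in the sense of Lemma~\ref{lem:pattern}, and $\lambda\E\nu_e\le\bar\lambda$ for large $n$.

Define numbers $c_A$, for sets $A$ of pairs, by the triangular system
\begin{equation}\label{eq:rec}
\E[\psi M_A]=\sum_{S\subseteq A}c_S\,\E[\omega_SM_{A\setminus S}].
\end{equation}
Set $U=\sum_{|S|\le D}c_Sk^{|S|}\zeta_S$. For $|A|\le D$,
\[
\E[U\chi_A]=\beta^{|A|}\sum_{S\subseteq A}c_S\E[\omega_SM_{A\setminus S}]=\E[\psi\chi_A].
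\]
So $\psi-U$ is $D$-orthogonal. The terms of $U$ are mutually orthogonal, and the term indexed by $A$ has squared norm $c_A^2\beta^{2|A|}\E\nu_A$. This defines $U_{12}$ and $U_{12,34}$. The other certificates are obtained by permuting the vertices.

Call $A$ \emph{admissible} if every root has degree at least $1$, every other vertex of $A$ has degree at least $2$, and every component of $A$ contains a root.

\begin{lemma}
If $A$ is not admissible, then $c_A=0$.
\end{lemma}
\begin{proof}
We use induction on $|A|$, together with $\E\omega_A>0$.

If a root is isolated, the left side of \eqref{eq:rec} vanishes by \eqref{eq:series}, and so does $c_S$ for each $S\subsetneq A$.

If a non-root vertex meets only one edge $e$, the left side again vanishes. The terms with $e\notin S$ vanish by \eqref{eq:series}, and those with $e\in S\subsetneq A$ vanish by induction.

Finally, let $A_1\ne\emptyset$ be the union of the components without roots. The terms with $S\subseteq A\setminus A_1$ sum to $\E[\psi M_{A\setminus A_1}]\,\E M_{A_1}$, which is the left side. The other terms with $S\ne A$ vanish by induction.
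\end{proof}

Let $A$ be admissible with $v$ vertices. Its \emph{excess} is $s=|A|-v+r$. Writing $\Delta_u$ for the degree of $u$,
\[
2s=\sum_{\text{roots}}(\Delta_u-1)+\sum_{\text{non-roots}}(\Delta_u-2).
\]
So $s\ge0$, with equality exactly when $A$ consists of $r$ vertex-disjoint paths that pair up the roots.

Suppress the non-root vertices of degree $2$. This gives a multigraph $A^\circ$, possibly with loops, whose edges correspond to \emph{chains} of $A$. It has $h\le2s$ non-root vertices and $m=h+r+s$ edges. In particular $m\le5s$ when $s\ge1$. Put $\Pi(A)=\prod_{u\in V(A^\circ)}\Delta_u^{\Delta_u}$.

\begin{lemma}[Size of the coefficients]\label{lem:coef}
For admissible $A$ with $|A|\le D$,
\[
|c_A|\le k^{-(v-r)}\cdot\begin{cases}(CD)^m&\text{in case (I)},\\C^m\,\Pi(A)^{1/2}&\text{in case (II)}.\end{cases}
\]
Also, for every $k$ and every admissible $A$, we have $|\E[\psi M_A]|\le2^{m+r}k^{-(v-r)}$.
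\end{lemma}

\begin{lemma}[Counting]\label{lem:count}
For $s\ge1$, the sum of $\bar\lambda^{|A|}n^{-(v-2r)}\Pi(A)$ over admissible $A$ of excess $s$ is at most $(Cs)^s$.
\end{lemma}

\subsection{Proofs of Theorem~\ref{thm:cert} and Lemma~\ref{lem:ldlr}}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Deleting one edge from each chain leaves a forest. Hence $\E\nu_A\le C^m(\E\nu_e)^{|A|}$. We also have the identity
\begin{equation}\label{eq:scale}
\beta^{2|A|}k^{-2(v-r)}=n^{-r}(k^2/n)^s\,\lambda^{|A|}n^{-(v-2r)}.
\end{equation}
By Lemmas~\ref{lem:coef} and~\ref{lem:count}, the terms of $U$ with positive excess have total squared norm at most
\[
n^{-r}\sum_{s=1}^D(CD^{10}sk^2/n)^s\ \text{ in case (I)},\qquad n^{-r}\sum_{s=1}^D(Csk^2/n)^s\ \text{ in case (II)}.
\]
Both bounds are $o(n^{-r})$.

A graph $A$ of excess $0$ has no proper admissible subset, and $\E\omega_A=1$. So $c_A=\E[\psi M_A]$, and the formula for cycles gives
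\[
c_Ak^{|A|}=\begin{cases}\kappa&\text{if }r=1,\\\kappa^2&\text{if $r=2$ and the paths join $1$ to $2$ and $3$ to $4$},\\\kappa^2/(k-1)&\text{if $r=2$ and the paths pair the roots otherwise}.\end{cases}
\]
For given ends, the paths with $l$ edges satisfy $\sum_S\E\zeta_S^2\le(\lambda\E\nu_e)^l/n$. Summing over $l$ proves \eqref{eq:U1}.

Define $V$ by \eqref{eq:G}, with $\zeta$ in place of $z$. The terms of excess $0$ that contain a path longer than $\ell$ have total squared norm at most $C_0\bar\lambda^\ell n^{-r}$. This proves \eqref{eq:U2}.

For \eqref{eq:U3}, we must also bound the part of $V_{12}V_{34}$ in which the two paths share a vertex, and likewise for the other two pairings. The second moment of this part is a sum over four paths with connected union. Summed over all choices of the four roots, it is $O(n)$ by Lemma~\ref{lem:pattern}. By symmetry it is $O(n^{-3})$ for each choice, which proves \eqref{eq:U3}.

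Finally, the paths in any term of $\Tr V^4$ have connected union. So $\E\Tr V^4=O(n)$ by Lemma~\ref{lem:pattern}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ldlr}]
The square of the maximum is $\sum_{|A|\le D}\beta^{2|A|}(\E M_A)^2$. The summand is multiplicative over components. So the sum is at most $e^Z$, where $Z$ is the same sum over nonempty connected graphs.

Only graphs of minimum degree at least $2$ contribute to $Z$. Deleting an edge from such a graph leaves an admissible graph rooted at the ends of that edge. By the last bound in Lemma~\ref{lem:coef}, \eqref{eq:scale} and Lemma~\ref{lem:count},
\[
Z\le n^2\beta^2\cdot\frac1n\Big(O(1)+\sum_{s=1}^D(Csk^2/n)^s\Big)=O(k^2).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coef}}

\paragraph{Reduction to $A^\circ$.}
Every admissible subset of $A$ is a union of chains. Average over the labels inside the chains. By \eqref{eq:series}, the product of the $M_e$ along a chain with $l$ edges becomes $k^{-(l-1)}$ times the entry of $M$ at its ends. The product of the $\omega_e$ becomes a weight $\omega^\circ\ge K^{-2}$. To see this, bound one factor below by $K^{-2}$ and note that the others have conditional mean $1$.

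Consequently $c_A=k^{-(|A|-m)}c^\circ_{A^\circ}$, where $(c^\circ_B)_{B\subseteq A^\circ}$ solves \eqref{eq:rec} on the multigraph $A^\circ$ with weights $\omega^\circ$. Note that $v-r=(|A|-m)+(h+r)$.

\paragraph{Case (I).}
Put $\tilde c_B=c_B^\circ\,\E\omega_B^\circ$. Since $|M_e|\le1$, the system gives $|\tilde c_B|\le1+\sum_{S\subsetneq B}|\tilde c_S|$. By induction, $|\tilde c_B|\le(|B|+1)^{|B|}$. The claim follows from $\E\omega^\circ_B\ge K^{-2m}$, $m\le D$ and $k^{h+r}\le C^m$.

\paragraph{Case (II).}
Let $\rk$ denote the rank of an edge set, that is, the size of a spanning forest. For a multigraph $B$ and complex $y$, define
\[
\Phi_B(y)=\sum_{S\subseteq B}(-y)^{|B\setminus S|}\,y^{\rk S}.
\]
Then $\Phi_B(1/k)=\E M_B$. The polynomial $\Phi_B$ is divisible by $y^{\rk B}$ and is bounded by $2^{|B|}$ on the unit disc. It is multiplicative over components, and it vanishes identically if $B$ has a bridge.

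Since $A^\circ\sqcup\mathcal R$ has at most $r$ components, its rank is at least $h+r$. The Schwarz lemma gives $|\E[\psi M_{A^\circ}]|\le2^{m+r}k^{-(h+r)}$. With the reduction to $A^\circ$, this proves the last assertion of the lemma.

Introduce a variable $w_e$ for each edge of $A^\circ$, and set
\[
Z=\sum_{B\subseteq A^\circ}\Phi_B(y)\,w_B,\qquad Z_{\mathcal R}=\sum_{B\subseteq A^\circ}\Phi_{B\sqcup\mathcal R}(y)\,w_B.
\]
Let $c(y)$ be the coefficient of $w_{A^\circ}$ in the power series $Z_{\mathcal R}/Z$. Since $\omega\equiv1$, the system \eqref{eq:rec} says that $c^\circ_{A^\circ}=c(1/k)$.

The polynomial $c(y)$ is an integer combination of products $\Phi_{B_0\sqcup\mathcal R}\Phi_{B_1}\cdots\Phi_{B_j}$, where $B_0,\dots,B_j$ partition $A^\circ$. Rank is subadditive, so $c(y)$ is divisible by $y^{h+r}$. By the Schwarz lemma, it suffices to show that $|c(y)|\le C^m\Pi(A)^{1/2}$ for $|y|\le1$. We do this by bounding $|Z|$ from below on the polydisc
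\begin{equation}\label{eq:disc}
|w_{uu'}|\le\frac1{48\sqrt{\Delta_u\Delta_{u'}}}\,.
\end{equation}

Call a nonempty connected bridgeless subset of $A^\circ$ a \emph{polymer}. We claim that, for every vertex $u_0$ and every $l\ge1$,
\begin{equation}\label{eq:polymer}
\sum_{\substack{\text{polymers }\Gamma\ni u_0\\|\Gamma|=l}}\ \prod_{uu'\in\Gamma}(\Delta_u\Delta_{u'})^{-1/2}\le4^l.
\end{equation}
By Fact~\ref{fact:robbins}, $\Gamma$ has a strongly connected orientation, and its reverse is strongly connected too. Give an orientation the weight $\prod_{u\to u'}\Delta_u^{-1}$. The summand in \eqref{eq:polymer} is the geometric mean of the two weights, so it is at most one of them.

In that orientation, take a spanning tree directed away from $u_0$, and attach each remaining edge as a leaf at its tail. This presents $\Gamma$ as the image of a rooted plane tree with $l$ edges, with the root sent to $u_0$. For a fixed tree, all such maps have total weight at most $1$, because each step from a vertex $u$ has at most $\Delta_u$ choices of weight $1/\Delta_u$. There are at most $4^l$ rooted plane trees with $l$ edges. This proves \eqref{eq:polymer}.

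We now use Dobrushin's induction \cite{Dob96}. For a vertex set $X$, let $Z_X$ be the part of $Z$ that uses only edges inside $X$. For $u\in X$, splitting off the component of $u$ gives
\[
Z_X=Z_{X\setminus u}+\sum_{\Gamma:\ u\in V(\Gamma)\subseteq X}\Phi_\Gamma\,w_\Gamma\,Z_{X\setminus V(\Gamma)},
\]
where $\Gamma$ runs over polymers. We show that $|Z_X|\ge\frac12|Z_{X\setminus u}|>0$ on \eqref{eq:disc}, by induction on $|X|$. The induction hypothesis gives $|Z_{X\setminus V(\Gamma)}|\le2^{|\Gamma|}|Z_{X\setminus u}|$. So by \eqref{eq:polymer},
\[
\Big|\frac{Z_X}{Z_{X\setminus u}}-1\Big|\le\sum_{l\ge1}\Big(\frac{2\cdot2\cdot4}{48}\Big)^l=\frac12.
\]
Hence $|Z|\ge2^{-(h+2r)}\ge4^{-m}$ on \eqref{eq:disc}. There we also have $|Z_{\mathcal R}|\le4\prod_e(1+2|w_e|)\le4\cdot2^m$. Cauchy's estimate gives
\[
|c(y)|\le C^m\prod_{uu'\in A^\circ}\sqrt{\Delta_u\Delta_{u'}}=C^m\,\Pi(A)^{1/2}.\qquad\qed
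\]

\subsection{Proof of Lemma~\ref{lem:count}}
Fix $h$, and hence $m$. Since $\Delta^\Delta\le e^\Delta\Delta!$, we have $\Pi(A)\le e^{2m}\prod_u\Delta_u!$. The last product counts the ways to order the edges of $A$ at each vertex of $A^\circ$. A graph together with such orderings is determined by the following data:
\begin{itemize}
\item the set of non-root vertices of $A^\circ$, with at most $n^h/h!$ choices;
\item the degrees in $A^\circ$, with at most $4^m$ choices;
\item a perfect matching of the $2m$ numbered half-edges, with at most $2^mm!$ choices;
\item for each matched pair, the sequence of interior vertices of its chain.
\end{itemize}
A chain with $l$ edges has at most $n^{l-1}$ choices and carries weight $\bar\lambda^ln^{-(l-1)}$. So each chain contributes a factor of at most $1/(1-\bar\lambda)$. The factor $n^h$ cancels the remaining power of $n$. The total is at most
\[
C^m\,m!/h!\le C^mm^{s+r}\le(Cs)^s,
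\]
because $m\le5s$. Summing over $h\le2s$ only changes $C$.\qed

\section{The converse, and any number of blocks}\label{app:other}

\subsection{Proof of Theorem~\ref{thm:converse}}
The proof is a hybrid argument, in which the test is used to predict the pairs one at a time. Let $f(Y)$ be the acceptance probability of the test plus $n^{-k^2}$. Then $\alpha:=\E_Qf=e^{-\omega(k^2)}$, and $f\ge1/2$ with probability $1-o(1)$ under $P$.

Order the $N=\binom n2$ pairs, and let $f_j=\E_Q[f\mid Y_1,\dots,Y_j]$. At step $j$, use $n^{O(k^2)}$ runs of the test to obtain positive estimates of $f_j$ for both values of $Y_j$. With probability at least $1-n^{-3}$, these are correct within a factor $1\pm1/N$. Normalize them to a function $q_j:\{0,1\}\to(0,\infty)$ with mean $1$ under $\mathrm{Ber}(p)$. This function depends only on earlier pairs and on fresh coins. With probability $1-o(1)$ under $P$,
\[
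\prod_jq_j(Y_j)\ge e^{-3}f_N/f_0=\Omega(1/\alpha).
\]

Write $\sqrt{q_j(Y_j)}=a_j+b_j\chi_j$, so that $a_j^2+b_j^2=1$. Condition on $x$, the earlier pairs and the coins used so far. The mean of $\sqrt{q_j(Y_j)}$ under $P$ is then
\[
a_j+\beta b_jM_j\le\exp(\beta b_jM_j-b_j^2/2).
\]
So $\prod_j\sqrt{q_j(Y_j)}\exp(b_j^2/2-\beta b_jM_j)$ has mean at most $1$. By Markov's inequality, with probability $1-o(1)$,
\[
\beta\sum_jb_jM_j\ge\tfrac14\log(1/\alpha)+\tfrac12\|b\|^2\ge\|b\|\sqrt{\tfrac12\log(1/\alpha)}.
\]
In particular $b\ne0$. Output the upper triangular matrix $\hat M$ with entries $\operatorname{sign}(\beta)\,b_j$. Since $|\beta|\le k/\sqrt n$, we get $\ip{\hat M,M}/\nf{\hat M}=\omega(\sqrt n)$. By \eqref{eq:normM}, the rate is $\omega(\sqrt{k/n})$.\qed

\subsection{Proof of Theorem~\ref{thm:allk}}
Here we take $\rho=1/(1+\eta)$. Let $Y'$ be the input, let $Y$ be a $\rho$-noisy copy, and let $H$ be the set of resampled pairs. Run the algorithm on $Y$, and let $F_e$ be the entries of $(\hat M+\hat M^\top)/(2\nf{\hat M})$ above the diagonal. Replace by $0$ each entry with $|F_e|>n^{-1/2}$.

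The diagonal contributes at most $\sqrt n$ to $\ip{\hat M,M}/\nf{\hat M}$, and the truncation changes $\sum_eF_eM_e$ by at most $\sqrt n$. So by \eqref{eq:normM}, success of the algorithm implies $\sum_eF_eM_e\ge L\sqrt n/3$ for large $n$.

Put $t_e=\beta\chi_e(Y)$ and $J_e=(1+\kappa t_e)(1-t_e/k)=O(1)$. The test accepts if
\[
X:=\sqrt n\sum_{e\in H}F_eJ_e\,\beta\chi_e(Y')\ \ge\ (1-\rho)\lambda Lk^2/4.
\]

Under $Q$, condition on $Y$, $H$ and the algorithm's coins. The terms of $X$ are independent, centered and $O(1)$, and their total variance is $O(n\beta^2)=O(k^2)$. Bernstein's inequality bounds the acceptance probability by $\exp(-\Omega(Lk^2))$.

Under the planted model we have $Y\sim P$. Condition on $x$, $Y$ and the coins. The pairs are independent. The pair $e$ lies in $H$ with probability $(1-\rho)/(1+t_eM_e)$, and in that case $\chi_e(Y')$ has mean $\beta M_e/\rho$. Checking the two values of $M_e$ shows that
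\[
\frac{J_eM_e}{1+t_eM_e}=M_e-\frac{\kappa t_e}k.
\]
So $X$ has conditional variance $O(k^2)$ and conditional mean
\[
\frac{1-\rho}\rho\,\beta^2\sqrt n\,\sum_eF_e\Big(M_e-\frac{\kappa t_e}k\Big).
\]
Since $\E\sum_e(t_e/k)^2\le n$, we have $\sum_eF_et_e/k=o(L\sqrt n)$ with probability $1-o(1)$. Thus, with probability at least $\pi-o(1)$, the conditional mean is at least $(1/3-o(1))(1-\rho)\lambda Lk^2$. Chebyshev's inequality finishes the proof.\qed

\section{Quoted facts}\label{app:facts}

\begin{fact}[Reverse hypercontractivity \cite{MOS13}]\label{fact:rhc}
Let $Y$ have a finite product distribution. Obtain $\tilde Y$ by resampling each coordinate from its own marginal with probability $\alpha_0\in(0,1)$, independently. Put $q=1-\sqrt{1-\alpha_0}$. For $[0,1]$-valued functions $a$ and $g$,
\[
\E[a(Y)g(\tilde Y)]\ge\|a\|_q\|g\|_q\ge(\E a\cdot\E g)^{1/q}.
\]
\end{fact}
Indeed, for the resampling operator $S$, \cite{MOS13} proves $\|Sg\|_{q'}\ge\|g\|_q$ whenever $q'<q<1$ and $1-\alpha_0\le(1-q)/(1-q')$. Take $q'=q/(q-1)$ and apply the reverse H\"older inequality.

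\begin{fact}[Method of types]\label{fact:types}
The probability that $N$ independent uniform labels in $[k]$ have block sizes $\mathbf n$ lies between $(N+1)^{-k}e^{-I}$ and $e^{-I}$. Here $I=\frac Nk\sum_l\varphi(k\mathbf n_l/N)$ and $\varphi(y)=y\log y-y+1$. For $y\ge0$,
\[
\tfrac13\min\{|y-1|,(y-1)^2\}\le\varphi(y)\le(y-1)^2.
\]
\end{fact}

\begin{fact}[Classical bounds on polynomials]\label{fact:poly}
Let $h$ be a polynomial of degree at most $m$, and let $\|h\|=\max_{[0,\rho]}|h|$.
\begin{enumerate}
\item[(a)] (Markov.) $\|h'\|\le2m^2\|h\|/\rho$.
\item[(b)] (Bernstein.) For $R>1$, we have $|h|\le R^m\|h\|$ on the filled ellipse $\mathcal O$ with foci $0,\rho$ whose semi-axes sum to $R\rho/2$.
\item[(c)] (Two constants \cite{Ran95}.) Let $0<\tau<\rho$. Suppose $|h|\le A$ on $\mathcal O$ and $|h|\le a$ on $[0,\tau]$, where $a\le1\le A$. Then $|h(\rho)|\le Aa^\varpi$, where $\varpi$ is the probability that Brownian motion from $\rho$ hits $[0,\tau]$ before leaving $\mathcal O$.
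\end{enumerate}
\end{fact}

\begin{fact}[Robbins \cite{Rob39}]\label{fact:robbins}
Every connected bridgeless multigraph has a strongly connected orientation.
\end{fact}

\end{document}
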